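\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\mc}{\mathcal}
\newcommand{\f}{\frac}
\newcommand{\n}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\ze}{\zeta}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\hs}{{*}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\subjclass[2020]{53A10, 53C42, 58E20}

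\begin{document}
\title[Sharp growth conditions]{Sharp growth conditions for minimal submanifolds of higher codimension and small G-rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study complete minimal submanifolds of $\R^{n+m}$ whose Gauss map has rank at most $2$ and whose slope $v$ is everywhere finite. Without any assumption on the volume, such a submanifold is affine if $v=o(R)$, an entire graph if $v=O(R^2)$, and a cylinder over a surface if $\log v=O(R^2)$, where $R$ is the geodesic distance. All three exponents are optimal. We also construct a complete minimal hypersurface of $\R^4$ with zero Gauss--Kronecker curvature which is not a cylinder.
\end{abstract}
\maketitle

\section{Introduction}

By Bernstein's theorem, planes are the only entire minimal graphs in $\R^3$. For hypersurfaces of arbitrary dimension the conclusion survives under a condition on the slope. Moser \cite{m} assumed it to be bounded, and Ecker and Huisken \cite{e-h} only needed it to grow sublinearly. In higher codimension, bounded slope still suffices for surfaces, by the work of Chern and Osserman \cite{c-o}.

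Jost, Xin and Yang \cite{jxy} considered the larger class of minimal submanifolds $M^n\to\R^{n+m}$ whose Gauss map $\gamma$ has rank at most $2$, or $G\text{-rank}\le2$ for short. The basic examples are the products $S\times\R^{n-2}$ with $S$ a minimal surface, which we simply call \emph{cylinders}. Fix an oriented $n$-plane $A$, viewed as a unit $n$-vector, and put
$$w=\lan\gamma,A\ran,\qquad v=w^{-1}.$$
If $M$ is the graph of a map $f$ defined on $A$, then $v$ is the slope $\De_f=[\det(\de_{ij}+\lan f_{x_i},f_{x_j}\ran)]^{1/2}$. The main theorem of \cite{jxy} states that a complete $M$ with $G\text{-rank}\le 2$ and $w>0$ is affine, provided that its extrinsic balls $D_R$ have polynomial volume growth and $\max_{D_R}v=o(R^{2/3})$.

The global structure of these submanifolds has been studied as well. Dajczer and Florit \cite{d-f} reduced it to the case $n=3$. Hasanis, Savas-Halilaj and Vlachos \cite{hsv} asked whether every complete minimal hypersurface of $\R^4$ with zero Gauss--Kronecker curvature is a cylinder. This is true when the scalar curvature is bounded below \cite{hsv,sav}. Dajczer, Kasioumis, Savas-Halilaj and Vlachos \cite{dksv} proved, in every dimension and codimension, that a complete minimal $M$ with $G\text{-rank}\le2$ is a cylinder if it satisfies the Omori--Yau maximum principle. This covers proper immersions, and so entire graphs. They left open whether a complete non-cylindrical example exists in any codimension.

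In this paper we find the optimal form of the theorem of Jost, Xin and Yang, describe what happens at faster growth, and settle these two questions. Let $B_R$ be the closed \emph{geodesic} ball of radius $R$ about a point $p_0\in M$, and put
$$\bar v(R)=\max_{B_R}v .$$
Since $B_R\subset D_R$, a bound on $\bar v$ is a weaker assumption than the same bound on $\max_{D_R}v$. Our results are the following.

\begin{thm}\label{A}
Let $M$ be an $n$-dimensional complete minimal submanifold of $\R^{n+m}$ with $G\text{-rank}\le2$ and $w>0$. If
\begin{equation}
\liminf_{R\to\infty}\f{\bar v(R)}{R}=0,
\end{equation}
then $M$ is an affine subspace. If this lower limit is positive and finite, then $M$ is congruent to $\{(z,\kappa z^2):z\in\CC\}\times\R^{n-2}$ for some $\kappa>0$.
\end{thm}

Thus the volume assumption can be dropped, the exponent $\f23$ can be raised to $1$, and the complex parabola is the only obstruction at linear growth. Theorem \ref{A} is the first case of a classification.

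\begin{thm}\label{B}
Let $M$ be an $n$-dimensional complete minimal submanifold of $\R^{n+m}$ with $G\text{-rank}\le2$ and $w>0$.

(a) If
\begin{equation}\label{gri}
\int_1^\infty\f{R\,dR}{\log(2\bar v(R))}=\infty,
\end{equation}
for instance if $\bar v(R)=O(e^{CR^2})$, then $M$ is a cylinder $S\times\R^{n-2}$.

(b) If $\int_1^\infty\bar v(R)^{-1/2}dR=\infty$, for instance if $\bar v(R)=O(R^2)$, then $M$ is a cylinder and an entire graph over $A$.

(c) If $\liminf_{R\to\infty}\log\bar v(R)/\log R<2$, then (b) applies, $S$ is conformally parametrized by a polynomial map of some degree $d\ge1$, and $\bar v(R)/R^{2-2/d}$ has a positive finite limit.
\end{thm}

Holomorphic curves show that the exponent $2$ in (b) and (c) is optimal. The condition (\ref{gri}), which has the form of Grigor'yan's volume test for stochastic completeness \cite{g}, cannot be relaxed at all.

\begin{thm}\label{C}
Let $\Phi:[1,\infty)\to(0,\infty)$ be any nondecreasing function with
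$$\int_1^\infty\f{R\,dR}{\Phi(R)}<\infty.$$
Then there is a complete minimal submanifold $M^3\to\R^7$ with $G\text{-rank}\le2$ and $w>0$ which is not a cylinder and satisfies $\bar v(R)\le e^{\Phi(R)}$ for all large $R$.
\end{thm}

This solves the existence problem of \cite{dksv}. The same construction answers the question of \cite{hsv} in the negative.

\begin{thm}\label{D}
There is a complete immersed minimal hypersurface of $\R^4$, diffeomorphic to $\R^3$, which has identically zero Gauss--Kronecker curvature and is not a cylinder.
\end{thm}

In \S2 we collect formulas for the $w$-function and for Bryant's twisted cones. In \S3 we show that a complete non-cylindrical example is, up to a covering and a Euclidean factor, a twisted cone over a minimal disk in a sphere. Potential theory on this disk yields a lower bound for the growth of $v$ in \S4, and with it Theorem \ref{B}(a). Graphs and the Bernstein type results are treated in \S5, and the examples are constructed in \S6. We close with remarks on sharpness in \S7.

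\section{Basic formulas}

Submanifolds $F:M^n\to\R^{n+m}$ are connected, oriented and immersed, and $n\ge2$. We write $g$ for the induced metric and $B$ for the second fundamental form, so that $|d\gamma|=|B|$. Recall that minimal submanifolds are real analytic. The hypotheses of Theorems \ref{A} and \ref{B} do not depend on $p_0$, and $\bar v$ does not change on passing to the universal cover. The letters $c$ and $C$ denote positive constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\begin{lem}[{\cite[Proposition 3.1]{jxy}}]\label{logw}
If $M$ is minimal with $G\text{-rank}\le2$ and $w>0$, then $\De\log w\le-|B|^2$.
\end{lem}

Let $M$ be complete and minimal, and suppose that a fixed linear subspace $E$ is tangent to $M$ along a nonempty open set. By analyticity $E$ is tangent everywhere. The flows of the constant vector fields in $E$ then split $M$ as $M'\times E$, with $M'$ complete and minimal in $E^\perp$. If $w>0$, the orthogonal projection $\pi_A$ onto $A$ is injective on $E$, and $A$ is the orthogonal sum of $A'=A\cap E^\perp$ and $A''=\pi_AE$. For $y\in E^\perp$ and $\xi\in E$ we have
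$$\pi_A(y+\xi)=\pi_{A'}y+(\pi_{A''}y+\pi_A\xi).$$
Hence $M$ is an entire graph over $A$ if and only if $M'$ is one over $A'$. Since $w$ is the Jacobian of $\pi_A|_M$, the $w$-function $w'$ of $M'$ relative to $A'$ satisfies
\begin{equation}\label{factor}
w=c\,w'\qquad\text{for a constant }c\in(0,1].
\end{equation}
Euclidean factors can therefore be discarded in our proofs.

Next we recall the twisted cones of Bryant \cite{b}. Let $T$ be an immersion of a simply connected oriented surface $\Si$ into a unit sphere. Denote its metric, Hodge operator, area form and second fundamental form in the sphere by $g_\Si$, $\hs$, $\hs1$ and $B_\Si$. For a function $h>0$ and a $1$-form $\alpha$ on $\Si$,
\begin{equation}\label{closed}
d(\alpha\,T+h\,\hs dT)=(d\alpha-2h\,\hs1)\,T-(\alpha+\hs dh)\wedge dT+h(\De_\Si T+2T)\,\hs1 .
\end{equation}
The three terms on the right are mutually orthogonal. So the left side vanishes if and only if $T$ is minimal, $\alpha=-\hs dh$, and
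\begin{equation}\label{h}
\De_\Si h=-2h .
\end{equation}
In this case the \emph{twisted cone} over $(T,h)$ is the map
$$F:\Si\times\R\to\R^{3+m},\qquad F(z,t)=t\,T(z)+\int^z(h\,\hs dT-T\,\hs dh).$$
For us, the positivity of $h$ is part of this definition.

\begin{lem}\label{cone}
A twisted cone is a minimal immersion whose Gauss map does not depend on $t$. With $\theta=dt-\hs dh$ and for any function $\varphi$ on $\Si$,
\begin{equation}\label{metric}
g=\theta^2+(t^2+h^2)g_\Si,\qquad |B|^2=\f{|B_\Si|^2}{t^2+h^2},\qquad \De\varphi=\f{\De_\Si\varphi}{t^2+h^2}.
\end{equation}
With respect to $g$, $T$ is a harmonic map into the sphere and $(t+ih)^{-1}$ is a harmonic function.
\end{lem}

\begin{proof}
We have $dF=\theta\,T+t\,dT+h\,\hs dT$, which gives the metric. The Gauss map is $\pm T\wedge e_1\wedge e_2$, where $e_1,e_2$ is an orthonormal tangent frame of the surface $T$. This gives $|B|^2$. For a $1$-form $\beta$ on $\Si$,
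$$\hs_g\beta=\hs\beta\wedge\theta,\qquad \hs_g\theta=(t^2+h^2)\,\hs1,\qquad d\theta=2h\,\hs1 .$$
The formula for $\De\varphi$ follows, and it shows that $T$ is harmonic. Further,
$$\hs_gdF=(t^2+h^2)T\,\hs1+(t\,\hs dT-h\,dT)\wedge\theta .$$
As $d\hs dT=-2T\,\hs1$, we see that $\De F$ is tangent to the immersion. It is also normal, hence zero. Finally let $\ze=t+ih$ and $\si=1/\ze$. Then $d\ze=\theta+\beta$ with $\beta=\hs dh+i\,dh$ and $\hs\beta=i\beta$. Thus $\hs_gd\si=-(\bar\ze/\ze)\,\hs1+i\,d\si\wedge\theta$, and
$$d\hs_gd\si=\Big(-\f{2ih}{\ze^2}+\f{2ih}{\ze^2}\Big)\theta\wedge\hs1=0.\qedhere$$
\end{proof}

\section{Non-cylindrical cases}

Let $\DD\subset\CC$ be the unit disk. In the proof of the next result, the reduction to $n=3$ is due to \cite{d-f}. The harmonicity of $\si$ and the extension of the nullity foliation across the totally geodesic points are due to \cite{dksv}. We include arguments for these facts in the form in which we need them.

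\begin{pro}\label{structure}
Let $M$ be a complete, simply connected minimal submanifold with $G\text{-rank}\le2$ which is not a cylinder. Then $M=M^3\times\R^{n-3}$, where $M^3$ is a twisted cone over a surface $\Si$ conformally equivalent to $\DD$.
\end{pro}

\begin{proof}
\emph{Step 1: reduction to $n=3$.} The set $U=\{B\ne0\}$ is open and dense. By minimality, the relative nullity $\mc K=\ker d\gamma$ has dimension exactly $n-2$ on $U$. It is classical that its leaves are complete and totally geodesic, and are mapped onto affine subspaces (see \cite[\S2]{dksv}).

For a section $T$ of $\mc K$, let $C_TX$ be the $\mc K^\perp$-component of $\n_XT$. It vanishes for $X\in\mc K$. The Codazzi equations give
\begin{equation}\label{cod}
(\n_TB)(X,Y)=-B(C_TX,Y),
\end{equation}
and the left side is symmetric and trace-free. Locally we orient $\mc K^\perp$ and regard it as a complex line. Its symmetric trace-free endomorphisms are the antilinear ones. Pairing (\ref{cod}) with a normal vector whose shape operator is nonzero, we find that $C_T|_{\mc K^\perp}$ is multiplication by a complex number $\si(T)$.

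Along a geodesic of a leaf with velocity $T$, the curvature operator $R(\cdot,T)T$ vanishes, so we have the Riccati equation
\begin{equation}\label{ric}
\si'=-\si^2 .
\end{equation}
Since the geodesic is complete, $\si(T)$ is never a nonzero real number. Hence the real linear map $\si:\mc K\to\CC$ has rank at most $1$. If $\si=0$ on an open set, then $\mc K$ is locally a constant subspace of $\R^{n+m}$ there, and $M$ is a cylinder. So $U'=\{\si\neq0\}$ is dense.

On $U'$ choose a local frame $T,S_1,\dots,S_{n-3}$ of $\mc K$ with $\si(S_a)=0$. As vector-valued functions, these satisfy $dS_a=\eta_aT+\sum_b\eta_{ab}S_b$ for some $1$-forms $\eta_a,\eta_{ab}$. The $\mc K^\perp$-component of $d^2S_a=0$ reads $\eta_a\wedge C_T=0$. As $C_T$ has rank $2$, we get $\eta_a=0$. Therefore $\ker\si$ is a locally constant subspace, and it splits off. From now on $n=3$.

\emph{Step 2: the local form.} Near a point of $U'$ let $T$ be a unit section of $\mc K$, and write $1/\si=t+ih$ with $\si=\si(T)$. We orient $\mc K^\perp$ so that $h>0$. By (\ref{ric}), $Tt=1$ and $Th=0$. Thus $h$, $T$ and $F-tT$ descend to the local leaf space $\Si$. Since $dT$ is $\si$ times the $\mc K^\perp$-component of $dF$, the map $T$ immerses $\Si$ into the unit sphere. For a suitable orientation of $\Si$ and a $1$-form $\alpha$ on $\Si$, we obtain
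$$d(F-tT)=\alpha\,T+h\,\hs dT .$$
By (\ref{closed}), $M$ is locally a twisted cone. By Lemma \ref{cone} and continuity, $T$ is a harmonic map and $\si$ is a harmonic function, locally on all of $U$.

\emph{Step 3: the set $Z=\{B=0\}$.} Near $p\in Z$ write $M$ as the graph of $f=P+O(|x|^{d+1})$ over $T_pM$, where $P\ne0$ is a homogeneous vector-valued polynomial of degree $d\ge3$. By rescaling, $P$ is harmonic and $D^2P$ has a nontrivial kernel at each point. Where $D^2P\neq0$, this kernel is a line, locally spanned by a unit field $\tau$. The identity
$$D^3P(\tau,X,Y)=-D^2P(D_X\tau,Y)$$
shows that $D_\tau\tau=0$ and, as in Step 1, that $D\tau$ is complex linear on $\tau^\perp$. By homogeneity, $D\tau$ annihilates the position vector $x$. By Euler's identity, $x\notin\R\tau$ wherever $DP\ne0$. So $\tau$ is constant on an open set. After a rotation, $P=\re\big(a(x_1+ix_2)^d\big)$ with $0\ne a\in\CC^m$. In particular $DP$ and $D^2P$ vanish exactly on the $x_3$-axis.

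Let $p_j\in U$ tend to $p$. A subsequence of the leaves through $p_j$ converges to a straight line in $M$ through $p$ along which $\gamma$ is constant. On any such line $Df=0$, hence $DP=0$, so it is the $x_3$-axis. Consequently $\mc K$ extends to a continuous line field on $M$, which has a global unit section $T$.

The line through $p$ lies in $Z$, for otherwise it would be a complete leaf in $U$. The expansion of $D^2f$ shows that $p$ is an isolated point of $Z\cap\{x_3=0\}$. The line through any point of $Z$ close to $p$ lies in $Z$ and crosses $\{x_3=0\}$ close to $p$. It therefore passes through $p$ and is the $x_3$-axis. Hence $Z$ is locally a line segment, and has zero capacity.

Near $p$ and away from $Z$ we have $-\De\lan T,T(p)\ran=|dT|^2\lan T,T(p)\ran\ge\f12|dT|^2$. This gives $\int\psi^2|dT|^2\le16\int|\n\psi|^2$ for cut-off functions $\psi$ supported there. As $Z$ has zero capacity, $T$ is of class $W^{1,2}$ and weakly harmonic near $p$. A continuous weakly harmonic map is smooth, and here real analytic. So $\si$ extends to a harmonic function on $M$, and (\ref{ric}) holds along all integral curves of $T$.

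\emph{Step 4: the global form.} By (\ref{ric}) and completeness, $dT=0$ at every zero of $\im\si$. Suppose that there is such a zero. The harmonic function $\im\si\not\equiv0$ then changes sign, so its zero set contains a piece of analytic surface. On this piece the harmonic map $T$ has the Cauchy data of a constant map. By the uniqueness in the Cauchy--Kovalevskaya theorem $T$ is constant, a contradiction.

Hence $1/\si=t+ih$ is defined on all of $M$, and we may assume $h>0$. Since $Tt=1$, the flow of $T$ identifies $M$ with $\Si\times\R$, where $\Si=\{t=0\}$ is simply connected. The computation of Step 2 now applies globally. By (\ref{h}), $\Si$ carries a nonconstant positive superharmonic function, so it is conformally a disk.
\end{proof}

\section{Growth estimates}

In this section, until the proof of Theorem \ref{B}(a), $M=\DD\times\R$ is a twisted cone with $w>0$. We write $g_\Si=\la^2|dz|^2$, and let $D$ and $\De_0$ be the Euclidean gradient and Laplacian on $\DD$. Integrals over subsets of $\DD$ refer to Lebesgue measure. Since $w$ is a function on $\DD$, we may put
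$$\de=1-|z|^2,\qquad \mu=h\la\sqrt w .$$
The functions $\de\la$, $\de\mu$ and $\de|D\log h|$ do not depend on the choice of the conformal identification $\Si\cong\DD$. By (\ref{h}) and the Gauss equation,
\begin{equation}\label{two}
-\De_0\log h=|D\log h|^2+2\la^2,\qquad -\De_0\log\la=\big(1-\tfrac12|B_\Si|^2\big)\la^2 .
\end{equation}
Lemma \ref{logw} and (\ref{metric}) give $-\De_0\log w\ge|B_\Si|^2\la^2$. Hence
\begin{equation}\label{mu}
-\De_0\log\mu\ge|D\log h|^2+3\la^2 .
\end{equation}

\begin{lem}\label{harnack}
There is an absolute constant $C$ such that $\la+|D\log h|\le C/\de$.
\end{lem}

\begin{proof}
By invariance it suffices to prove each bound at $z=0$. Testing the first equation of (\ref{two}) with $\psi^2$ gives $2\int\la^2\psi^2\le\int|D\psi|^2$ for compactly supported $\psi$. With logarithmic cut-off functions we get
$$\int_{|z|<r}\la^2\le\f{\pi}{\log(1/r)}.$$
The second equation gives $\De_0\la^2\ge-2\la^4$. Heinz's mean value inequality (see \cite[\S4.3]{ms}) provides $\ep_0>0$ such that any $u\ge0$ with $\De_0u\ge-2u^2$ and $\int_{|z|<r}u<\ep_0$ satisfies $u(0)\le Cr^{-2}\int_{|z|<r}u$. Fixing a small absolute $r$, we obtain $\la(0)\le C$, and so $\la\le C/\de$. Now $h$ is a positive solution of $\De_0h+2\la^2h=0$, with a uniformly bounded coefficient on $|z|\le\f12$. The Harnack inequality and the interior gradient estimate yield $|Dh(0)|\le Ch(0)$.
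\end{proof}

The next lemma is the key estimate. As in the work of Fischer-Colbrie \cite{fc}, we use the second variation of a ray in a conformal metric. Here it serves to control the horizontal lift of the ray.

\begin{lem}\label{escape}
For each $z\in\DD$ there is a divergent curve in $M$, starting at $(z,0)$, whose length in the metric $wg$ is at most $C\mu(z)\de(z)$. The constant $C$ is absolute.
\end{lem}

\begin{proof}
By (\ref{mu}), the metric $\hat g=\mu^2|dz|^2$ has Gauss curvature
$$\hat K\ge q^2,\qquad q:=|d\log h|_{\hat g}.$$
Let $L(z)$ be the supremum of the radii of the compact closed $\hat g$-balls about $z$. We first show that
\begin{equation}\label{L}
L(z)\le\mu(z)\de(z).
\end{equation}
We may take $z=0$. Let $r$ be the $\hat g$-distance from $0$, and let $L'<L(0)$. By the Laplacian comparison theorem, $\log|z|-\log r$ is subharmonic on $\{0<r<L'\}$. It tends to $-\log\mu(0)$ at $0$ and is at most $-\log L'$ where $r=L'$. The maximum principle gives $L'\le\mu(0)$, which proves (\ref{L}).

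To prove the lemma we again take $z=0$, and put $L=L(0)$. The shortest geodesics from $0$ to the circles $|z|=1-1/j$ subconverge to a divergent minimizing geodesic $\Gamma:[0,L)\to\DD$, parametrized by arc length $s$. Since $L(\Gamma(s))\ge L-s$, Lemma \ref{harnack} and (\ref{L}) show that
$$Q:=(L-s)\,q(\Gamma(s))\le C .$$
The second variation formula gives $\int q^2\psi^2ds\le\int\psi_s^2\,ds$ for Lipschitz functions $\psi$ vanishing at $0$ and near $L$. Substituting $y=\log\f{L}{L-s}$ and $\psi=\sqrt{L-s}\,\chi(y)$, we get
$$\int_0^\infty Q^2\chi^2dy\le\int_0^\infty\Big(\chi_y^2+\f14\chi^2\Big)dy .$$
For $Y\geq1$ let $\chi$ equal $1$ on $[1,Y]$, vanish outside $(0,Y+1)$, and be linear in between. Then $\int_1^YQ^2dy\le(Y+9)/4$, so $\int_1^YQ\,dy\le Y/2+2$ by the Schwarz inequality. As $Q$ is bounded, it follows that
\begin{equation}\label{half}
\int_0^sq\,ds\le\f12\log\f{L}{L-s}+C .
\end{equation}

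Lift $\Gamma$ to a curve $(\Gamma(s),t(s))$ with $t(0)=0$ on which $\theta=0$, and put $\tau=t/h$. Along this curve $d\tau=\hs d\log h-\tau\,d\log h$, whence $|\tau_s|\le q\sqrt{1+\tau^2}$. By (\ref{half}),
$$\sqrt{1+\tau^2}\le\cosh\Big(\int_0^sq\,ds\Big)\le C\Big(\f L{L-s}\Big)^{1/2}.$$
By (\ref{metric}), the left side is the speed of the lift in the metric $wg$. The length of the lift is therefore at most $2CL\le2C\mu(0)$.
\end{proof}

\begin{thm}\label{growth}
If the twisted cone $M$ is complete and $w>0$, then
$$\int_1^\infty\f{R\,dR}{\log(2\bar v(R))}<\infty .$$
\end{thm}

\begin{proof}
Take $p_0=(0,0)$, and let $\rho(z)$ be the distance in $M$ from $p_0$ to $(z,0)$. By completeness $\rho$ is a proper function on $\DD$. It is locally Lipschitz, and by (\ref{metric}) and Lemma \ref{harnack},
\begin{equation}\label{drho}
|D\rho|^2\le|Dh|^2+h^2\la^2\le Ch^2\de^{-2}.
\end{equation}
The curve of Lemma \ref{escape} has infinite $g$-length, and its initial arc of $g$-length $1$ lies in $B_{\rho(z)+1}$. Hence
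\begin{equation}\label{lower}
\mu\de\ge c\,\bar v(\rho+1)^{-1/2}.
\end{equation}

We derive two integral bounds. Put $H=2h(0)$ and $G_0=\f1{2\pi}\log\f1{|z|}$. The bounded function $e^{-h}$ satisfies $\De_0e^{-h}=e^{-h}(|Dh|^2+2h\la^2)\geq0$, so $\int_\DD G_0\,\De_0e^{-h}\le1$. By (\ref{drho}),
\begin{equation}\label{energy}
\int_{\{h<H\}}G_0|D\rho|^2<\infty .
\end{equation}
For large $R$ choose a smoothly bounded open set $\Omega$ with $\{\rho\le3R\}\subset\Omega\Subset\{\rho<4R\}$. Let $G\le G_0$ be its Green function with pole at $0$, taken to be zero on the components not containing $0$. By (\ref{mu}), $-\De_0\log(\mu\de)\ge4\de^{-2}$. Green's formula, together with (\ref{lower}) on $\partial\Omega$, gives
\begin{equation}\label{green}
4\int_\Omega G\de^{-2}\le\log\mu(0)-\min_{\partial\Omega}\log(\mu\de)\le C\log\big(2\bar v(4R+1)\big).
\end{equation}
Here and below the constants are independent of $R$.

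Let $\mc A_R=\{R<\rho<2R\}\cap\{h<H\}$ and $z\in\mc A_R$. On the disk of radius $\de(z)/4$ about $z$ we have $h\le CH$ by Lemma \ref{harnack}. By (\ref{drho}), the oscillation of $\rho$ on this disk is at most $CH$. For large $R$ the disk therefore lies in $\Omega\setminus\{0\}$, where $G$ is harmonic and nonnegative. Consequently
\begin{equation}\label{dG}
|DG|\le CG/\de\qquad\text{on }\mc A_R .
\end{equation}

Let $\chi$ be a smooth, convex, nonincreasing function of $h$ which equals $1$ for $h=h(0)$ and vanishes for $h\ge H$. As a function on $\DD$, $\chi$ is bounded and subharmonic, and $|D\chi|\le C/\de$. With $\psi=\min\{1,(2-\rho/R)_+\}$ we have
$$1=\int\lan DG,D(\psi\chi)\ran=\int\lan D\psi,\chi DG-GD\chi\ran-\int\psi G\,\De_0\chi\le\f CR\int_{\mc A_R}\f{G|D\rho|}{\de},$$
where we used (\ref{dG}). By the Schwarz inequality and (\ref{green}),
$$\f{R^2}{\log(2\bar v(4R+1))}\le C\int_{\mc A_R}G_0|D\rho|^2 .$$
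For $R=2^k$ the sets $\mc A_R$ are disjoint, so (\ref{energy}) implies $\sum_k4^k/\log(2\bar v(2^{k+3}))<\infty$. Since $\bar v$ is nondecreasing, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(a)]
If $M$ is not a cylinder, neither is its universal cover, since the two have the same tangent planes. Proposition \ref{structure}, (\ref{factor}) and Theorem \ref{growth} then contradict (\ref{gri}).
\end{proof}

\section{Graphical cases}

Entire graphs can be recognized from the metric $wg$. The two-dimensional part of the following argument is that of Osserman \cite[\S5]{o}.

\begin{pro}\label{graph}
Let $M$ be a complete minimal submanifold with $G\text{-rank}\le2$ and $w>0$. Then $wg$ is complete if and only if $M$ is an entire graph over $A$. In this case $M=S\times\R^{n-2}$, and $S$ has a conformal parametrization $F$ by $\CC$ such that $\pi_{A'}\circ F$ is a real affine isomorphism and
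\begin{equation}\label{vF}
v=c\,|F_z|^2\qquad\text{for a constant }c>0.
\end{equation}
\end{pro}

\begin{proof}
Suppose that $wg$ is complete. By Proposition \ref{structure} and Lemma \ref{escape}, applied to the universal cover, $M$ is a cylinder. By (\ref{factor}) we may assume $M=S$ and $A=A'=\CC$. The function $\pi=\pi_A\circ F$ is harmonic, so $d\pi=\alpha+\bar\beta$ with holomorphic $1$-forms $\alpha,\beta$. Computing the Jacobian of $\pi$, we find
$$wg=|\alpha|^2-|\beta|^2 .$$
Thus $|\alpha|^2$ is a complete flat metric, and $z=\int\alpha$ identifies the universal cover of $S$ with $\CC$. The entire function $\beta/\alpha$ has modulus less than $1$, so it is a constant $b$. Hence $\pi=z+\bar b\bar z+\text{const}$ is a diffeomorphism of $\CC$. The covering is therefore trivial, $S$ is an entire graph, and $wg=(1-|b|^2)|dz|^2$. Since $g=2|F_z|^2|dz|^2$, we get (\ref{vF}).

Conversely, an entire graph is proper, hence a cylinder by \cite[Corollary 2]{dksv}. By \cite[\S5]{o}, the entire graph $S$ has global isothermal parameters $z$ which are linear coordinates on $A'$. So $wg=c|dz|^2+w(z)g_{\R^{n-2}}$, and this warped product is complete.
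\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(b), (c)]
A divergent curve starting at $p_0$ has $wg$-length at least $\int_0^\infty\bar v(R)^{-1/2}dR$. So (b) follows from Proposition \ref{graph}.

Under the assumption of (c), there are $\ep\in(0,1)$ and $R_j\to\infty$ with $\bar v(R_j)\le R_j^{2-\ep}$. Then $\int_0^{R_j}\bar v^{-1/2}dR\ge R_j^{\ep/2}$, so (b) applies. Let $p_0$ correspond to $z=0$, put $\Lambda(r)=\sqrt2\max_{|z|\le r}|F_z|$, and define $r_j\to\infty$ by $r_j\Lambda(r_j)=R_j$. The disk $|z|\le r_j$ lies in $B_{R_j}$. By (\ref{vF}),
$$c\,\Lambda(r_j)^2\le\bar v(R_j)\le\big(r_j\Lambda(r_j)\big)^{2-\ep}.$$
Thus $\Lambda(r_j)\le Cr_j^{(2-\ep)/\ep}$. By Cauchy's estimates the holomorphic map $F_z$ is a polynomial, and
$$F=\re\big(a_0+a_1z+\dots+a_dz^d\big),\qquad a_d\ne0,\quad d\geq1 .$$
We denote the complex bilinear scalar product by a dot. Conformality gives $a_d\cdot a_d=0$. Hence $|F|\sim c_1|z|^d$ and $\sqrt2|F_z|\sim dc_1|z|^{d-1}$ as $z\to\infty$, where $c_1=|a_d|/\sqrt2$. The geodesic distance from $0$ to $z$ lies between $|F(z)-F(0)|$ and the length of the radial segment, so it is asymptotic to $c_1|z|^d$. Now (\ref{vF}) yields $\bar v(R)\sim c_2R^{2-2/d}$ with $c_2>0$.
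\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{B}(c), $d=1$ if the lower limit is zero, and $d=2$ if it is positive and finite. For $d=1$, $M$ is affine. For $d=2$, conformality gives $a_1\cdot a_1=a_1\cdot a_2=a_2\cdot a_2=0$. After a translation of $z$ we also have $a_1\cdot\bar a_2=0$, and $a_1\ne0$ because $F$ is an immersion. So the real and imaginary parts of $a_1$ and $a_2$ are four orthogonal vectors with $|\re a_j|=|\im a_j|>0$. This means that $S$ is congruent to a complex parabola.
\end{proof}

\begin{rem}
Theorem \ref{A} alone has a shorter proof. One has $|d\pi_A(X)|\ge w|X|$ for all $X\in TM$. If $\int^\infty dR/\bar v(R)=\infty$, then $\pi_A|_M$ is a covering, so $M$ is an entire graph and \cite{dksv} can replace \S\S3--4. This argument does not reach the growth $R^{1+\ep}$.
\end{rem}

For entire graphs, \cite[Theorem 1.3]{jxy} proves linearity when $n=2$ and $\De_f=O(|x|^{1-\ep})$. We record the optimal statement, which rests on \cite{dksv} and \cite{o}.

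\begin{cor}\label{slope}
Let the graph of $f:\R^n\to\R^m$ be minimal with $G\text{-rank}\le2$. If
$$\liminf_{r\to\infty}\,r^{-2}\max_{|x|\le r}\De_f=0,$$
then $f$ is affine linear.
\end{cor}

\begin{proof}
In Proposition \ref{graph}, $z$ is a surjective affine function of $x$. By (\ref{vF}), $\max_{|z|\le r}|F_z|=o(r)$ along a sequence $r\to\infty$. So $F_z$ is constant.
\end{proof}

\section{Complete examples}

By (\ref{metric}), a twisted cone is complete as soon as $g_\Si$ is complete and $\inf h>0$. Indeed, a curve of finite length then projects to a curve of finite length in a compact part of $\Si$, and so $t$ remains bounded along it. Complete minimal disks in small balls of $S^4$ are known from the work of Alarc\'on, Forstneri\v c and L\'arusson \cite{afl,fo}, and for these one can take $h$ to be a height function. We need disks in $S^3$, as well as disks with a quantitative control of $w$. We obtain both by perturbing a holomorphic null curve of prescribed growth.

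Let $\Phi$ be as in Theorem \ref{C}, and put $s_k=\Phi(2^k)/3$. Then $\sum_k4^k/s_k<\infty$. Choose $k_0$ with $s_{k_0}\ge2$. With $\de=1-|z|^2=e^{-s}$, define radial functions on $\DD$ by
$$\ell=\Big(\sum_{k\ge k_0}\f{4^k}{s_k^2}\,e^{-s/s_k}\Big)^{1/2},\qquad\om=\f\ell\de .$$
The function $\ell$ is bounded, and for $k\ge k_0$,
\begin{equation}\label{ell}
\int_0^\infty\ell^2ds<\infty,\qquad \ell\ge\f{2^{k-1}}{s_k}\ \text{ for }s\le s_k,\qquad c\le\de\om^2\le C\om .
\end{equation}
Moreover $-\f14\le\f{d}{ds}\log\ell\le0$. So each of the weights $\varpi=\om^{1/2},\ \om,\ \de\om^2,\ \om^2$ satisfies $\f14\le\f d{ds}\log\varpi\le2$, and hence
\begin{equation}\label{weight}
\f{\varpi(\ze)}{\varpi(z)}\le\Big(\f{\de(z)}{\de(\ze)}\Big)^{1/4}+\Big(\f{\de(z)}{\de(\ze)}\Big)^{2}\qquad(z,\ze\in\DD).
\end{equation}

Let $\mc C(\varpi)$ be the Banach space of continuous, scalar or vector-valued, functions $f$ on $\DD$ with norm $\sup|f|/\varpi$. We use the standard weighted Cauchy and Bergman operators
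$$\mc Sf(z)=\f1\pi\int_\DD\f{\de(\ze)^3f(\ze)}{(1-\bar\ze z)^3(z-\ze)}\,d^2\ze,\qquad
\mc Pf(z)=\f3\pi\int_\DD\f{\de(\ze)^2f(\ze)}{(1-\bar\ze z)^4}\,d^2\ze .$$
On the spaces below, $\mc Sf$ is continuous and $(\mc Sf)_{\bar z}=f$ in the sense of distributions. The function $\mc Pf$ is holomorphic, and $\mc Pf=f$ if $f$ is holomorphic \cite[Chapter 1]{hkz}.

\begin{lem}\label{operators}
For each of the four weights $\varpi$, the following operators are bounded:
$$\mc S:\mc C(\varpi/\de)\to\mc C(\varpi),\qquad\mc P:\mc C(\varpi)\to\mc C(\varpi),\qquad\mc S:\mc C(\de\om^2)\to\mc C(1).$$
\end{lem}

\begin{proof}
For $a>-1$, the integral $\int_\DD\de(\ze)^a|1-\bar z\ze|^{-2-a-b}d^2\ze$ is $O(\de(z)^{-b})$ if $b>0$, and is bounded if $b<0$ \cite[Theorem 1.7]{hkz}. With (\ref{weight}) this gives the bound for $\mc P$. For $b\in\{\f14,2\}$, the substitution $\ze=(z-u)/(1-\bar zu)$ yields
$$\int_\DD\f{\de(\ze)^{2-b}\,d^2\ze}{|1-\bar\ze z|^3|z-\ze|}=\de(z)^{-b}\int_\DD\f{\de(u)^{2-b}\,d^2u}{|1-\bar zu|^{4-2b}|u|}\le C\de(z)^{-b}.$$
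With (\ref{weight}) this gives the first bound for $\mc S$.

Now let $|f|\le\de\om^2=\ell^2/\de$. The disk $|\ze-z|<\de(z)/4$ makes a bounded contribution to $\mc Sf(z)$. Outside it we have $|1-\bar\ze z|\le5|z-\ze|$. Since $\de(\ze)\le2|1-\bar\ze z|$, the remaining contribution is at most
$$C\int_\DD\f{\ell(\ze)^2\,d^2\ze}{|1-\bar\ze z|^2}\le C\int_0^1\f{\ell^2\,r\,dr}{1-r^2}\le C\int_0^\infty\ell^2ds<\infty.\qedhere$$
\end{proof}

\begin{lem}\label{null}
There is a holomorphic map $\phi_0:\DD\to\CC^3$ with $\phi_0\cdot\phi_0=0$ and $|\phi_0|\asymp\om$. Moreover, there is a bounded linear operator $\mc D$, from the holomorphic functions in $\mc C(\om^2)$ to the holomorphic $\CC^3$-valued maps in $\mc C(\om)$, such that $\phi_0\cdot\mc DQ=Q$.
\end{lem}

\begin{proof}
We use a theorem of Abakumov and Doubtsov \cite[Theorem 1.2]{a-d}: if a positive, continuous, nondecreasing, unbounded function $\varpi(r)$ on $[0,1)$ is such that $\log\varpi$ is convex in $\log r$, then there are holomorphic functions $\xi_1,\xi_2$ on $\DD$ with $|\xi_1|+|\xi_2|\asymp\varpi(|z|)$. This applies to $\varpi=\om^{1/2}$, because $\om^2$ is a sum of positive multiples of negative powers of $1-r^2$. Put $\xi=(\xi_1,\xi_2)$ and
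$$\phi_0=\big(\xi_1^2-\xi_2^2,\ i(\xi_1^2+\xi_2^2),\ 2\xi_1\xi_2\big).$$
Then $\phi_0\cdot\phi_0=0$ and $|\phi_0|=\sqrt2|\xi|^2\asymp\om$.

To construct $\mc D$ we follow H\"ormander's division argument \cite{ho}. Let $Q\in\mc C(\om^b)$ be holomorphic, with $b\in\{2,\f32\}$. Cauchy's estimates give $|\xi'|\le C\om^{1/2}/\de$. By Lemma \ref{operators},
$$u=\mc S\Big(Q\,|\xi|^{-4}\,\overline{(\xi_1\xi_2'-\xi_2\xi_1')}\Big)\in\mc C(\om^{b-1}).$$
The functions
$$Q_1=Q\bar\xi_1|\xi|^{-2}+\xi_2u,\qquad Q_2=Q\bar\xi_2|\xi|^{-2}-\xi_1u$$
are holomorphic and satisfy $\xi_1Q_1+\xi_2Q_2=Q$. They lie in $\mc C(\om^{b-1/2})$ and depend linearly and boundedly on $Q$. Applying this twice, we write a holomorphic $Q\in\mc C(\om^2)$ as $\sum\xi_i\xi_jQ_{ij}$ with holomorphic $Q_{ij}\in\mc C(\om)$. Each $\xi_i\xi_j$ is a constant linear combination of the components of $\phi_0$, and this defines $\mc D$.
\end{proof}

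\begin{pro}\label{disk}
For $\kappa\in\{0,1\}$ there are a conformal minimal immersion $T:\DD\to S^6\subset\R^3\times\R^4$, with metric $\la^2|dz|^2$, and a solution $h$ of (\ref{h}), such that
$$\la\asymp\om,\qquad h\asymp1 ,$$
and such that the $\R^3$-component $u$ of $T$ has the following property. If $\kappa=0$, then $u=0$, so that $T$ lies in $S^3$. If $\kappa=1$, then $\det(u,u_{x_1},u_{x_2})\ge c>0$, where $z=x_1+ix_2$.
\end{pro}

\begin{proof}
\emph{Step 1: a fixed point problem.} Let $\mc X$ be the real Banach space of triples $(\varphi,\eta,X)$, where $\varphi\in C^1(\DD,\R)$ and $\eta\in C^1(\DD,\R^2)$ vanish at $0$, $X$ takes values in $\CC^3$, and
$$\varphi_z\in\mc C(\de\om^2),\qquad\eta_z\in\mc C(1),\qquad X\in\mc C(\om).$$
The norm is the sum of these three norms. By (\ref{ell}), $\int_0^1\de\om^2dr<\infty$, so the norm also controls $\sup|\varphi|$ and $\sup|\eta|$. For $(\ep,\varphi,\eta,X)$ near the origin of $\R\times\mc X$ put
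\begin{gather*}
h=e^\varphi,\qquad y=(x_1,x_2)+\eta,\qquad u=\kappa\ep^2h\,(1,y),\qquad a=\sqrt{1-|u|^2},\\
\phi=\ep(\phi_0+X),\qquad W=|u_z|^2+|a_z|^2+|\phi|^2,\\
Y=\f{\phi\times\bar\phi-a_z\bar\phi}{\ep a},\qquad \Theta=\f{u_z\cdot u_z+a_z^2}{2\ep^2}.
\end{gather*}
The powers of $\ep$ in the denominators cancel. By (\ref{ell}), $u_z$ and $a_z=-u\cdot u_z/a$ belong to $\mc C(\om)$. All these expressions are built from bounded multilinear maps and analytic functions of bounded functions. Hence $W$, $Y$ and $\Theta$ are smooth maps from a neighborhood of the origin into $\mc C(\om^2)$. They vanish when $\ep=0$.

For real $f$ the form $2\re(\mc Sf\,dz)$ is closed. Let $\mc If$ be its primitive vanishing at $0$, so that $(\mc If)_z=\mc Sf$ and $(\mc If)_{z\bar z}=f$. Consider the system
\begin{equation}\label{system}
\begin{aligned}
\varphi&=-\mc I\big(W+|\varphi_z|^2\big),\\
\eta&=-\mc I\big(2\re(\varphi_{\bar z}\,y_z)\big),\\
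X&=\mc SY-\mc D\mc P\big(\phi_0\cdot\mc SY+\tfrac12X\cdot X+\Theta\big).
\end{aligned}
\end{equation}
By Lemma \ref{operators}, $\mc S$ maps $\mc C(\om^2)$ into $\mc C(\de\om^2)\subset\mc C(\om)$, and maps $\mc C(\de\om^2)$ into $\mc C(1)$. With Lemma \ref{null}, it follows that the right side of (\ref{system}) is a smooth map into $\mc X$. For $\ep=0$ it fixes the origin, and its differential there is
$$(\varphi,\eta,X)\mapsto\Big(0,\ -\mc I\big(2\re(\varphi_{\bar z}\,(x_1,x_2)_z)\big),\ 0\Big).$$
This operator has square zero, so its difference from the identity is invertible. By the implicit function theorem, (\ref{system}) has a solution for all small $\ep$, which tends to $0$ in $\mc X$ as $\ep\to0$. We fix $\ep>0$ so small that
\begin{equation}\label{small}
|X|\le\tfrac12|\phi_0|,\qquad\det Dy\ge\tfrac12,\qquad a\ge\tfrac12 .
\end{equation}
The solution satisfies
\begin{equation}\label{pde}
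\varphi_{z\bar z}=-W-|\varphi_z|^2,\qquad y_{z\bar z}=-2\re(\varphi_{\bar z}\,y_z),\qquad a\phi_{\bar z}=\phi\times\bar\phi-a_z\bar\phi .
\end{equation}
This is a semilinear $\bar\partial$-system for the continuous functions $\varphi_z,y_z,\phi$, so they are smooth by elliptic regularity. The first two equations give
\begin{equation}\label{lin}
h_{z\bar z}=-Wh,\qquad u_{z\bar z}=-Wu .
\end{equation}

\emph{Step 2: the harmonic map.} Identify $\R^4$ with the quaternions, and $\CC^3$ with the complexification of the imaginary quaternions. A bar still denotes conjugation in $\CC^3$. For $\psi=\phi/a$, the last equation of (\ref{pde}) becomes
\begin{equation}\label{psi}
\psi_{\bar z}=\psi\times\bar\psi-\f2a\re(a_{\bar z}\psi).
\end{equation}
The vector $\psi\times\bar\psi$ lies in $i\R^3$. Therefore $\psi_{\bar z}-(\bar\psi)_z=2\psi\times\bar\psi=\psi\bar\psi-\bar\psi\psi$. This is the Maurer--Cartan equation for $\psi\,dz+\bar\psi\,d\bar z$, so there is a map $q:\DD\to S^3$ with $q_z=q\psi$. Define
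$$T=(u,aq):\DD\to S^6 .$$
Then $T_z=\big(u_z,\,q(a_z+\phi)\big)$ and $|T_z|^2=W$. Since $\bar\psi\psi=-|\psi|^2-\psi\times\bar\psi$, equation (\ref{psi}) gives
$$q^{-1}(aq)_{z\bar z}=a_{z\bar z}+2\re(a_{\bar z}\psi)+a(\bar\psi\psi+\psi_{\bar z})=a_{z\bar z}-a|\psi|^2 .$$
Together with (\ref{lin}), this shows that $T_{z\bar z}+WT$ is a multiple of $(0,q)$. It is also orthogonal to $T$, because $|T|=1$. As $a>0$, it vanishes. Thus $T$ is harmonic.

\emph{Step 3: conformality.} The Hopf differential
$$Q=T_z\cdot T_z=2\ep^2\big(\phi_0\cdot X+\tfrac12X\cdot X+\Theta\big)$$
is holomorphic and lies in $\mc C(\om^2)$, so $Q=\mc PQ$. Take the scalar product of the last equation of (\ref{system}) with $\phi_0$ and apply $\mc P$. Since $\mc P^2=\mc P$, we get
$$\mc P(\phi_0\cdot X)=-\mc P\big(\tfrac12X\cdot X+\Theta\big).$$
Hence $Q=\mc PQ=0$, and $T$ is conformal with $\la^2=2W$. By (\ref{small}) we have $\la\asymp\om$. The function $h=e^\varphi\asymp1$ solves (\ref{h}) by (\ref{lin}). Finally, $\det(u,u_{x_1},u_{x_2})=\kappa\ep^6h^3\det Dy$.
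\end{proof}

\begin{proof}[Proof of Theorems \ref{C} and \ref{D}]
Let $M=\DD\times\R$ be the twisted cone over the pair $(T,h)$ of Proposition \ref{disk}. We have $\la|dz|\ge c\,\ell\,|ds|$. By (\ref{ell}), the $g_\Si$-distance from $0$ to $\{s\ge s_k\}$ is at least $c\,2^k$. So $g_\Si$ is complete, and since $h\asymp1$, so is $M$.

The surface $T$ is complete and noncompact, hence not totally geodesic in the sphere. By (\ref{metric}), $B\ne0$ on an open subset of $M$. There the relative nullity is spanned by $T$, which is not locally constant. So $M$ is not a cylinder.

For $\kappa=0$ and, say, $\Phi(R)=R^3$, we obtain a hypersurface of $\R^4$. Its Gauss--Kronecker curvature vanishes because $G\text{-rank}\le2$. This proves Theorem \ref{D}.

For $\kappa=1$ take $A=\R^3\times\{0\}$, suitably oriented. Then
$$w=\la^{-2}\det(u,u_{x_1},u_{x_2})>0,\qquad v\le C\om^2\le Ce^{2s}.$$
A dilation of $\R^7$ does not change $v$. We may therefore assume that the distance in $M$ from $p_0=(0,0)$ to $\{s\ge s_k\}$ is at least $2^{k+2}$ for all $k\geq k_0$. For large $k$ and $2^k\le R\le2^{k+1}$ we conclude that
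$$\bar v(R)\le Ce^{2s_k}\le e^{3s_k}=e^{\Phi(2^k)}\le e^{\Phi(R)}.\qedhere$$
\end{proof}

\section{Discussions}

We first test the results of \S5 on holomorphic curves in $\CC^2$, with $A=\CC\times\{0\}$. Products with $\R^{n-2}$ give the corresponding examples in every dimension.

The graph of $z^d$ has $v=1+d^2|z|^{2d-2}$ and $\bar v(R)\asymp R^{2-2/d}$, so every exponent in Theorem \ref{B}(c) occurs. The case $d=2$ shows that Theorem \ref{A} and Corollary \ref{slope} are sharp, and that Theorem \ref{A} remains sharp for extrinsic balls. The graph of $e^z$ has $\bar v(R)\asymp R^2$, so the strict inequality in Theorem \ref{B}(c) is needed. For real $k>0$, the curve $z\mapsto(e^z,e^{-kz})$ is complete and has
$$v=1+k^2e^{-2(k+1)\re z},\qquad\bar v(R)\asymp R^{2+2/k}.$$
Its projection to $A$ omits the origin. Thus the exponent $2$ in Theorem \ref{B}(b) cannot be raised. Together with Theorem \ref{B}(c), these examples determine all polynomial growth rates.

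\begin{cor}
Let $n,m\ge2$. Among complete minimal submanifolds $M^n\to\R^{n+m}$ with $G\text{-rank}\le2$ and $w>0$, the set of finite values of $\liminf_{R\to\infty}\log\bar v(R)/\log R$ is
$$\Big\{2-\f2d:d=1,2,3,\dots\Big\}\cup[2,\infty).$$
\end{cor}

The examples of \S6 also bear on \cite[Corollary 2]{dksv}, by which a complete minimal submanifold with $G\text{-rank}\le2$ is a cylinder if its scalar curvature is at least $-C(R\log R)^2$ at large geodesic distance $R$. The harmonic map $T$ of Proposition \ref{disk} satisfies $|DT|\le C\om\le C/\de$. Interior estimates on disks of radius $\de/4$ give $|D^2T|\le C\om/\de$, and so $|B|\le C|D^2T|/\la^2\le C/\ell$. By (\ref{ell}), it follows that $|B|\le C\Phi(R)/R$ on $B_R$ for large $R$. For $\Phi(R)=R^2(\log2R)^{1+\ep}$, the scalar curvature $-|B|^2$ is thus at least $-CR^2(\log R)^{2+2\ep}$. The exponent of the logarithm in \cite{dksv} is therefore optimal, already for hypersurfaces of $\R^4$.

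Finally, by taking products and enlarging the ambient space, Theorem \ref{C} shows that (\ref{gri}) is optimal for all $n\ge3$ and $m\ge4$. We do not know whether it can be weakened in codimension $2$ or $3$, nor whether the hypersurface of Theorem \ref{D} can be chosen to be embedded.

\end{document}
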